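\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{conjecture}{Conjecture}
\numberwithin{equation}{section}
\setlist[enumerate]{itemsep=0pt,label=(\alph*)}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sigin}{\sigma_{\mathrm{in}}}

\begin{document}

\title{Nonlinear Stress Potentials, Yang--Mills Fields and Hamilton's Conjecture on Prescribed Cross Curvature}
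\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We settle a conjecture of Hamilton, according to which every positive-definite symmetric tensor field on the three-sphere is the cross curvature of a unique Riemannian metric. Uniqueness was known to fail, and existence was open. The equation prescribes the Einstein tensor as a contravariant density. It is the nonlinear form of the representation of a stress by a potential, the problem dual to Saint-Venant compatibility.
We prove that existence fails on the sphere, and on every other closed three-manifold. On the sphere, the positive-definite tensors that are not cross curvatures are dense in $L^p$ for every $p<\infty$. In the opposite direction, every smooth tensor that is uniformly close to the round metric is a cross curvature, with no condition on its derivatives.
On the sphere, both results rest on identifying the solutions with Yang--Mills fields whose curvature has full rank.
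\end{abstract}

{\footnotesize\tableofcontents}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction, main results and applications}

\subsection{Statement of the problem}

Kupferman and Leder \cite{KL23} described the range of the Killing operator on an arbitrary compact Riemannian manifold, together with the stresses that admit a potential. Both answers are built on the curl-curl operator. In dimension three, up to Hodge duals and a constant, this operator is the linearization at a flat metric of
\[
\calS(g)^{ij}=\left(\tfrac12 R_g\,g^{ij}-\Ric_g^{ij}\right)\sqrt{\det g},
\]
where $R_g$ is the scalar curvature. Given $g$, the field $\calS(g)$ determines the whole Riemann tensor. It is a \emph{stress}, that is, a symmetric contravariant tensor density, and $g$ is its nonlinear potential.

In the linear theory, a stress in equilibrium has a potential up to finitely many conditions. In the nonlinear theory, equilibrium refers to the unknown metric, so it places no evident restriction on the stress. This leads to the following question:
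\begin{quote}
Let $M$ be a closed three-manifold admitting a metric of positive (or negative) sectional curvature. Is every positive-definite (or negative-definite) stress on $M$ of the form $\calS(g)$?
\end{quote}

The question is better known in another form. Take a $g$-orthonormal basis diagonalizing $\Ric_g$, and let $K_a$ be the sectional curvature of the plane orthogonal to the $a$-th basis vector. The \emph{cross curvature} of Chow and Hamilton \cite{CH04} is the covariant tensor
\[
X(g)=\diag(K_2K_3,\;K_3K_1,\;K_1K_2).
\]
For a Riemannian metric $Y$, set $\sigma_Y=\sqrt{\det Y}\,Y^{-1}$. The equation $X(g)=Y$ is equivalent to $\calS(g)=\pm\sigma_Y$ (Lemma~\ref{lem:basic}).

\begin{conjecture}[Hamilton; see \cite{BP23}]
For every positive-definite symmetric tensor field $Y$ on $S^3$ there is a unique Riemannian metric $g$ with $X(g)=Y$.
\end{conjecture}

\subsection{History of the prescribed curvature problem}

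The work closest to ours is the following.
\begin{enumerate}
\item DeTurck \cite{DeT81} proved that nondegenerate tensors are locally Ricci tensors. DeTurck and Yang \cite{DY86} proved the analogous result for the Riemann tensor in dimension three.
\item Hamilton \cite{Ham84} and DeTurck and Koiso \cite{DK84} showed that on a closed manifold, large multiples of a positive-definite tensor are not Ricci tensors. No obstruction of this kind exists for the cross curvature, since $X(cg)=c^{-1}X(g)$.
\item The conjecture was studied in the thesis of Gkigkitzis \cite{Gki08}. Buttsworth and Pulemotov \cite{BP23} proved several existence results, in symmetric and perturbative settings, and disproved the uniqueness statement.
\item The linear theory begun by Calabi \cite{Cal61} was extended to arbitrary background metrics in \cite{KL23}. Leder \cite{Led25a,Led25b} developed it for the linearized Riemann and Ricci equations, as a step toward the global solvability of the nonlinear ones.
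\end{enumerate}
To our knowledge, no positive-definite tensor on $S^3$ was known not to be a cross curvature. Since solutions need not be unique, they need not share the symmetries of $Y$. A counterexample must therefore exclude all metrics at once.

\subsection{Main results}

All manifolds are connected, and all tensor fields are smooth unless stated otherwise.

\begin{theorem}[Non-existence]\label{thm:main}
Every closed three-manifold carries a positive-definite symmetric tensor field that is not the cross curvature of any Riemannian metric. In particular, the existence statement in Hamilton's conjecture is false.
\end{theorem}

This follows from two more precise statements, the first of which covers the sphere.

\begin{theorem}[Finite fundamental group]\label{thm:finite}
There is a universal constant $\Lambda$ with the following property. Let $(M,Y_0)$ be a closed Riemannian three-manifold with finite fundamental group, and let $\delta>0$. Then there is a metric $Y$ such that:
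\begin{enumerate}
\item $\Lambda^{-1}Y_0\le Y\le\Lambda Y_0$, and $Y=Y_0$ outside a set of volume less than $\delta$.
\item No tensor field in some $C^1$-neighborhood of $Y$ is a cross curvature.
\end{enumerate}
\end{theorem}

\begin{theorem}[Infinite fundamental group]\label{thm:infinite}
Let $M$ be a closed three-manifold with infinite fundamental group. Every conformal class on $M$ contains a metric $Y$ such that the identity map $(M,Y)\to(M,g)$ is not harmonic for any $g$ of nonpositive sectional curvature. Such a $Y$ is not a cross curvature.
\end{theorem}

By Theorem~\ref{thm:finite}, counterexamples on $S^3$ are $L^p$-dense for every $p<\infty$, and they can be taken real-analytic. The next theorem shows that density fails for $p=\infty$.

\begin{theorem}[Existence under uniform pinching]\label{thm:existence}
Let $g_0$ be a metric of positive sectional curvature on a closed three-manifold, such that the linearization of $X$ at $g_0$ is injective. Then there is a $\delta>0$ such that every smooth $Y$ with $\|Y-X(g_0)\|_{C^0}<\delta$ is the cross curvature of a smooth metric of positive sectional curvature. The hypothesis holds for the round metric on $S^3$.
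\end{theorem}

No bound on the derivatives of $Y$ is assumed, so the curvature of $Y$ may be arbitrarily large and of either sign.

\subsection{Application: Yang--Mills fields of full rank}

A metric $g$ solves $X(g)=Y$ precisely when its Levi-Civita connection has curvature $\pm\star_Y\theta$, where $\theta$ is its solder form. That connection is then a Yang--Mills field for $Y$. Conversely, a Yang--Mills field whose curvature has full rank everywhere defines a solution (Proposition~\ref{prop:YM}). Thus Theorem~\ref{thm:main} yields:

\begin{corollary}
Every closed oriented three-manifold carries a metric for which the curvature of every $SO(3)$ Yang--Mills connection has rank at most two at some point.
\end{corollary}

This point of view also explains the counterexample. At small scales, each component of $\theta$ behaves like the differential of a harmonic function for the conductivity $\sigma_Y$. We insert into $\sigma_Y$ many small copies of an inclusion that forces such functions to have critical points, whereas a component of a coframe cannot vanish. The main difficulty is that $g$ might concentrate its curvature at the scale of an inclusion. We exclude this by designing the inclusion to satisfy a monotonicity formula. That formula makes energy grow at least linearly, while positive curvature makes it grow at most logarithmically.

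Several ingredients come from elsewhere. The correspondence between three-dimensional Yang--Mills fields and Riemannian metrics is known in physics \cite{Lun92,HJ95}. The harmonicity of the identity map was observed in \cite{CH04}. Our inclusion uses the idea behind the examples of Melas \cite{Mel93} and Laugesen \cite{Lau96}, in which harmonic extensions of homeomorphisms of the sphere fail to be injective. Conductivities that force Jacobians or gradients to vanish appear in \cite{BMN04,Cap15,ABD17}, and the interlocked rings in Section~\ref{sec:infinite} are modeled on \cite{BMN04}. The logarithmic bound starts from Petrunin's curvature estimate \cite{Pet09}.

\subsection{Main open question: manifolds with boundary}

Our arguments use the absence of a boundary. We do not know whether every positive-definite stress on a compact orientable three-manifold with nonempty boundary has a nonlinear potential, when no boundary condition is imposed. For weak fields this is related to the existence of harmonic immersions of $(M,Y)$ into $\R^3$.

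\subsection{The structure of this paper}

Section~\ref{sec:prelim} collects the equivalent forms of the equation and two known estimates. Section~\ref{sec:inclusion} constructs and analyzes the inclusion. Section~\ref{sec:construction} proves Theorem~\ref{thm:finite} in five stages, and then Theorem~\ref{thm:infinite}. Section~\ref{sec:existence} proves Theorem~\ref{thm:existence}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminary survey: cross curvature and Yang--Mills fields}
\label{sec:prelim}

\subsection{Stresses and the Bianchi identity}

In a chart, a stress $\sigma$ is a symmetric matrix field. For a one-form $\alpha$ and a symmetric covariant tensor $h$, the expressions $\dv(\sigma\alpha)=\partial_i(\sigma^{ij}\alpha_j)$ and $\sigma\cdot h=\sigma^{ij}h_{ij}$ are invariantly defined densities. The Lie derivative of a stress is
\begin{equation}\label{eq:Lie}
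(\calL_W\sigma)^{ij}=\partial_k(W^k\sigma^{ij})-\sigma^{kj}\partial_kW^i-\sigma^{ik}\partial_kW^j .
\end{equation}
We write $I$ for the Euclidean stress on $\R^3$, and $B_r$ for the Euclidean ball of radius $r$ about the origin. The radial field $x\cdot\partial$ satisfies $\calL_{x\cdot\partial}I=I$. The map $Y\mapsto\sigma_Y$ is a bijection from metrics onto positive-definite stresses, with inverse $\sigma\mapsto(\det\sigma)\,\sigma^{-1}$.

\begin{lemma}\label{lem:basic}
Let $g$ and $Y$ be metrics on a closed three-manifold $M$. Then $X(g)=Y$ if and only if $\calS(g)=\pm\sigma_Y$. In this case:
\begin{enumerate}
\item If $\pi_1(M)$ is finite, then $g$ is positively curved, the sign is $+$, and $\sigma_Y\cdot g=\frac12R_g\,d\Vol_g$. If $\pi_1(M)$ is infinite, then $g$ is negatively curved.
\item The identity map $(M,Y)\to(M,g)$ is harmonic, and for every vector field $W$,
\begin{equation}\label{eq:Bianchi}
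\int_M\calL_W\sigma_Y\cdot g=0 .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
In the basis defining $X(g)$ we have $\calS(g)=\diag(K_1,K_2,K_3)\,d\Vol_g$. Each of $X(g)>0$ and $\pm\calS(g)>0$ means that the $K_a$ are nonzero and of one sign. Then $d\Vol_{X(g)}=|K_1K_2K_3|\,d\Vol_g$, hence $\sigma_{X(g)}=\pm\calS(g)$. This proves the equivalence. Item (a) follows from the Bonnet--Myers and Cartan--Hadamard theorems, and from $R_g=2(K_1+K_2+K_3)$.

By the contracted Bianchi identity, $\int\sigma_Y\cdot\calL_Wg=0$. This integral is the first variation of the energy $\int\sigma_Y\cdot\phi^*g$ at $\phi=\mathrm{id}$, so the identity map is harmonic. Since $\int\calL_W(\sigma_Y\cdot g)=0$, we also obtain \eqref{eq:Bianchi}.
\end{proof}

\subsection{The first-order form}

Let $M$ be oriented, and let $\E\to M$ be an oriented Euclidean vector bundle of rank three. In a positive orthonormal frame, we identify a skew endomorphism $\Omega$ of $\E$ with the vector $(\Omega^2{}_3,\Omega^3{}_1,\Omega^1{}_2)$. The action of skew endomorphisms on vectors then becomes the Lie bracket. The curvature $\Omega=d\omega+\omega\wedge\omega$ of a metric connection $\nabla$ becomes an $\E$-valued two-form $F$. The connection is \emph{Yang--Mills} for $Y$ if $d^\nabla\star_YF=0$.

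\begin{proposition}\label{prop:YM}\
\begin{enumerate}
\item Let $g$ be positively curved with $X(g)=Y$. Let $\nabla$ be its Levi-Civita connection on $\E=(TM,g)$, and let $\theta:TM\to\E$ be the identity. Then
\begin{equation}\label{eq:YM}
F=\star_Y\theta,\qqu.
\end{equation}
\end{enumerate}
\end{proposition}

\end{document}
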